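\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\begin{center}
{\Large\bf A Direct Proof of the Mixed Projection\\[0.1cm] Inequalities for Minkowski Valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize \noindent {\bf Abstract.}
The sharp volume inequality of Berg and Schuster for polars of mixed Minkowski valuations generated by even, zonal measures is derived, with all its equality cases, from Steiner symmetrization and Jensen's inequality. No other isoperimetric inequality is assumed. The key step is to symmetrize a convex body together with its polar projection body. Equality can then be read off near the origin, and the Petty projection inequality is obtained along the way.}
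\end{quote}

\section{Introduction}

Among convex bodies of a given volume, ellipsoids are precisely those whose polar projection bodies have the largest volume. This theorem of Petty \cite{petty} was extended to mixed projection bodies by Lutwak \cite{lutwak85}, and to Minkowski valuations generated by zonal measures by Haberl and Schuster \cite{HS}. Berg and Schuster \cite{BS} then established an inequality containing both extensions. In this article we give a short proof of their result from first principles.

Let $n\geq 3$ and let $\mathcal K^n_n$ be the set of compact, convex subsets of $\R^n$ with non-empty interior. We write $h(K,\cdot)$ for the support function of $K$, $K^*$ for its polar body, $V_n$ for volume, and $\kappa_n$ for the volume of the unit ball $\B$. The \emph{projection body} $\Pi K$ is defined by $h(\Pi K,u)=V_{n-1}(K|u^\bot)$, $u\in\Sp$.

All measures are finite, non-negative, and non-trivial. A measure $\mu$ on $\Sp$ is \emph{zonal} if it is invariant under the group $\SO(n-1)$ of rotations fixing a pole $\bar e$. An even, zonal measure $\mu$ generates the zonoids of revolution
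\[
h(Z^\mu(\vartheta\bar e),v)=\int_{\Sp}|\vartheta u\cdot v|\,d\mu(u),\qquad \vartheta\in\SO(n).
\]
The associated mixed Minkowski valuation is given by
\begin{equation}\label{defphi}
h(\Phi^\mu(K_1,\dots,K_{n-1}),u)=\int_{\Sp}h(Z^\mu(u),v)\,dS(K_1,\dots,K_{n-1},v),
\end{equation}
where $S(K_1,\dots,K_{n-1},\cdot)$ is the mixed area measure. The polars of these bodies are denoted by $\Pi^*K$ and $\Phi^{\mu,*}(K_1,\dots,K_{n-1})$. The following is Theorem~1.2 of \cite{BS}, with the constant made explicit.

\begin{theorem}\label{main}
If $\mu$ is an even, zonal measure on $\Sp$ and $K_1,\dots,K_{n-1}\in\mathcal K^n_n$, then
\begin{equation}\label{mainineq}
V_n(\Phi^{\mu,*}(K_1,\dots,K_{n-1}))\,V_n(K_1)\cdots V_n(K_{n-1})
\leq\left(\frac{\kappa_n}{2\mu(\Sp)\,\kappa_{n-1}}\right)^n .
\end{equation}
For non-discrete $\mu$, equality holds if and only if all $K_j$ are Euclidean balls. For discrete $\mu$, it holds if and only if the $K_j$ are homothetic ellipsoids.
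\end{theorem}

The proof in \cite{BS} starts from the Haberl--Schuster theorem and converts it into an inequality for generalized centroid bodies. It also uses the Busemann--Petty centroid inequality and a consequence of the Aleksandrov--Fenchel inequality, both with their equality conditions. One can bypass centroid bodies by using Lutwak's mixed bodies \cite{lutwak86}, as indicated in \cite{BS}, or the Aleksandrov--Fenchel type inequalities for polar bodies of Lutwak \cite{lutwak93} and Schuster \cite{schuster06} (see also \cite{langharst}). All of these routes take Petty's inequality and its equality cases for granted, and that is where most of the work lies.

We assume none of these results. Their place is taken by the following statement about the Steiner symmetral $S_\xi K$ of $K$ in a direction $\xi$.

\begin{theorem}\label{steiner}
If $K\in\mathcal K^n_n$ and $\xi\in\Sp$, then
\[
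V_n(\Pi^*K)\leq V_n(\Pi^*S_\xi K),
\]
with equality if and only if the midpoints of the chords of $K$ parallel to $\xi$ lie in a hyperplane.
\end{theorem}

The inequality is due to Lutwak, Yang, and Zhang \cite{LYZ00,LYZ10}, and a very short proof of it was found by Milman and Yehudayoff \cite[Section 8.2]{MY}. The difficulty has been the equality case, because the absolute value is not strictly convex (cf.\ \cite{lin}). B\"or\"oczky \cite{boer} got around this by Schwarz rounding and a comparison of shadow boundaries. Milman and Yehudayoff \cite[Section 6]{MY} showed, in a separate and considerably longer analysis, that equality for all $\xi$ characterizes ellipsoids.

Here the inequality and its equality case come from one computation. We integrate $h(\Pi K,\cdot)$ over $L=\Pi^*K$ and symmetrize $K$ and $L$ at the same time. Integration along the chords of $L$ supplies the missing strictness for all chords that pass close to the origin, and these chords suffice. This observation is, to our knowledge, new. The integral itself underlies the duality between projection and centroid bodies \cite{petty,lutwak85}, and its empirical versions were symmetrized by Paouris, Pivovarov, and Tatarko \cite{PPT}. Sliding an interval against an even convex function is familiar from Busemann's random simplex inequality \cite{busemann}.

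Theorem \ref{main} then follows in a single averaging step, which combines the use of Jensen's inequality in \cite{HS,BS} with the geometric means of \cite{lutwak93,schuster06}. This step requires one classical inequality for mixed volumes, but not its equality conditions. We include Shephard's short proof of it, so that the Aleksandrov--Fenchel inequality is not needed either.

\section{Background material}

In this section we list the textbook facts that will be used. They can be found in \cite{gardner,schneider}.

If $K\in\mathcal K^n_n$ contains the origin in its interior, then $K^*=\{x:h(K,x)\leq1\}$. Hence, by polar coordinates,
\begin{equation}\label{polar}
V_n(K^*)=\frac1n\int_{\Sp}h(K,u)^{-n}\,du=(n+1)\int_{\R^n}\big(1-h(K,x)\big)_+\,dx,
\end{equation}
where $t_+=\max\{t,0\}$.

For compact, convex sets $C_1,\dots,C_d\subset\R^{d+1}$ and $x\neq0$, the mixed volume of the projections onto $x^\bot$ is given by the polarized form of Cauchy's projection formula,
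\begin{equation}\label{cauchy}
|x|\,V(C_1|x^\bot,\dots,C_d|x^\bot)=\frac12\int_{\mathbb S^{d}}|x\cdot v|\,dS(C_1,\dots,C_d,v).
\end{equation}
In particular, if $\nu_K$ denotes the outer unit normal of $K\in\mathcal K^n_n$, then
\begin{equation}\label{pi}
h(\Pi K,x)=\frac12\int_{\partial K}|x\cdot\nu_K|\,d\mathcal H^{n-1},\qquad x\in\R^n.
\end{equation}
Mixed volumes and the map $\Pi^*$ are continuous, and
\begin{equation}\label{affine}
\Pi^*(AK+x)=A\,\Pi^*K,\qquad A\in\mathrm{SL}(n),\ x\in\R^n.
\end{equation}
Since $\Pi\B=\kappa_{n-1}\B$, it follows that an ellipsoid $E$ with volume $\kappa_n$ and center $x$ satisfies
\begin{equation}\label{ell}
\Pi^*E=\kappa_{n-1}^{-1}(E-x).
\end{equation}

Given $\xi\in\Sp$, we identify $\R^n$ with $\xi^\bot\times\R$ and write $K\in\mathcal K^n_n$ as
\begin{equation}\label{chords}
K=\{(z,t):z\in D,\ |t-m(z)|\leq w(z)\},\qquad D=K|\xi^\bot .
\end{equation}
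As $m+w$ is concave and $m-w$ is convex, $m$ and $w$ are locally Lipschitz on the interior of $D$. The \emph{Steiner symmetral} $S_\xi K$ is the convex body obtained by replacing $m$ with $0$. It has the same volume as $K$. We need two classical facts about it, valid in every dimension.

\begin{itemize}
\item[(S1)] For every $K\in\mathcal K^n_n$ there are finite compositions $T_1,T_2,\dots$ of Steiner symmetrizations such that $T_kK$ converges to the origin-symmetric ball of volume $V_n(K)$ (see \cite[Section 10.3]{schneider}).
\item[(S2)] If for every $\xi$ the midpoints of the chords of $K$ parallel to $\xi$ lie in a hyperplane, then $K$ is an ellipsoid (Bertrand--Brunn).
\end{itemize}

To see (S2), note that the hypothesis is affinely invariant, so we may assume that the unique ellipsoid of least volume containing $K$ is $\B$. For each $\xi$, an affine reflection along $\xi$ preserves $K$. It then preserves $\B$ and must be the orthogonal reflection in $\xi^\bot$. Thus $K$ is a ball.

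\section{Steiner symmetrization}

In this section we prove two auxiliary results. The first is the classical inequality for mixed volumes mentioned in the introduction. The argument is that of Shephard \cite{shephard}.

\begin{lem}\label{mixed}
If $C_1,\dots,C_d\in\mathcal K^d_d$, then $V(C_1,\dots,C_d)^d\geq V_d(C_1)\cdots V_d(C_d)$.
\end{lem}

\noindent{\it Proof.}
Fix $\xi\in\mathbb S^{d-1}$ and define convex sets in $\R^{d+1}$ and linear maps $\R^{d+1}\to\R^d$ by
\[
\tilde C_j=\{(z,t,t'):(z,t),(z,t')\in C_j\},\qquad P_\lambda(z,t,t')=(z,(1-\lambda)t-\lambda t').
\]
For $\lambda=0,\frac12,1$, the set $P_\lambda\tilde C_j$ is $C_j$, $S_\xi C_j$, and the mirror image of $C_j$, respectively. The kernel of $P_\lambda$ is spanned by $x_\lambda=(0,\lambda,1-\lambda)$, and on $x_\lambda^\bot$ the map $P_\lambda$ multiplies volumes by $|x_\lambda|$. So, by (\ref{cauchy}),
\[
V(P_\lambda\tilde C_1,\dots,P_\lambda\tilde C_d)=\frac12\int_{\mathbb S^d}|x_\lambda\cdot v|\,dS(\tilde C_1,\dots,\tilde C_d,v).
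\]
This is convex in $\lambda$, whence $V(S_\xi C_1,\dots,S_\xi C_d)\leq V(C_1,\dots,C_d)$.

Now apply to all $C_j$ the maps $T_k$ that (S1) provides for $C_1$. The images stay bounded, so we may pass to the limit along a subsequence. This turns $C_1$ into a centered ball, leaves centered balls unchanged, preserves all volumes, and does not increase the mixed volume. After doing the same for $C_2,\dots,C_d$, we are left with $d$ balls, for which the claim is an equality. \hfill$\blacksquare$

\vspace{0.3cm}

The second lemma is a form of the graph representation used in \cite{LYZ00,LYZ10}. It shows how the midpoint function $m$ enters the projection body.

\begin{lem}\label{graph}
If $K\in\mathcal K^n_n$ is given by {\rm(\ref{chords})}, then for $(y,s)\in\xi^\bot\times\R$,
\[
h(\Pi K,(y,s))=\int_D\max\big\{|s-y\cdot\nabla m(z)|,\,|y\cdot\nabla w(z)|\big\}\,dz+R(y),
\]
where the function $R$ is the same for $K$ and $S_\xi K$.
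\end{lem}

\noindent{\it Proof.}
Over the interior of $D$, the boundary of $K$ consists of the graphs of $m\pm w$, on which $\nu_K\,d\mathcal H^{n-1}=\pm(-\nabla(m\pm w),1)\,dz$. Since $\frac12(|a-b|+|a+b|)=\max\{|a|,|b|\}$, these graphs contribute the stated integral to (\ref{pi}). The rest of $\partial K$ lies in the cylinder $\partial D\times\R$ and contributes $R(y)=\int_{\partial D}w\,|y\cdot\nu_D|\,d\mathcal H^{n-2}$, which does not involve $m$. \hfill$\blacksquare$

\section{Proof of the main results}

We first prove Theorem \ref{steiner} and deduce Petty's inequality. Theorem \ref{main} follows after that.

\vspace{0.3cm}

\noindent{\it Proof of Theorem \ref{steiner}.}
For $a\in\R$ and $b,\ell\geq0$, let
\begin{align*}
\delta(a,b,\ell)&=\int_{-\ell}^{\ell}\big(\max\{|s+a|,b\}-\max\{|s|,b\}\big)\,ds\\
&=\int_0^{|a|}\big(\max\{\ell+\tau,b\}-\max\{|\ell-\tau|,b\}\big)\,d\tau .
\end{align*}
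The second expression shows that
\begin{equation}\label{slide}
\delta(a,b,\ell)\geq0,\quad\mbox{with strict inequality if $a\neq0$ and $\ell>b$.}
\end{equation}
Write $K$ as in (\ref{chords}) and, in the same way,
\[
L:=\Pi^*K=\{(y,s):y\in F,\ |s-c(y)|\leq\ell(y)\},\qquad F=L|\xi^\bot.
\]
By Lemma \ref{graph}, Fubini's theorem, and the substitution $s\mapsto s+c(y)$,
\begin{align*}
\Delta&:=\int_Lh(\Pi K,x)\,dx-\int_{S_\xi L}h(\Pi S_\xi K,x)\,dx\\
&\phantom{:}=\int_D\int_F\delta\big(c(y)-y\cdot\nabla m(z),\,|y\cdot\nabla w(z)|,\,\ell(y)\big)\,dy\,dz\ \geq\ 0 .
\end{align*}
Since $V_n(S_\xi L)=V_n(L)$, two applications of (\ref{polar}) give the desired inequality,
\begin{align*}
\frac{V_n(\Pi^*K)}{n+1}+\Delta&=\int_L\big(1-h(\Pi K,x)\big)\,dx+\Delta\\
&=\int_{S_\xi L}\big(1-h(\Pi S_\xi K,x)\big)\,dx\ \leq\ \frac{V_n(\Pi^*S_\xi K)}{n+1}.
\end{align*}

If equality holds, then $\Delta=0$, so the inner integral over $F$ vanishes for almost every $z\in D$. Fix such a $z$. As the origin is an interior point of $L$, the functions $c$ and $\ell$ are continuous near $0$ and $\ell(0)>0$. Hence $\ell(y)>|y\cdot\nabla w(z)|$ for all small $y$, and (\ref{slide}) forces
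\[
c(y)=y\cdot\nabla m(z)\qquad\mbox{for all small }y.
\]
Thus $c$ is differentiable at $0$ and $\nabla m(z)=\nabla c(0)$, a vector that does not depend on $z$. Being locally Lipschitz, $m$ is therefore affine on the interior of $D$. Taking closures, we see that $K$ is the image of $S_\xi K$ under an affine shear along $\xi$, so its midpoints lie in a hyperplane. Conversely, if they do, then $K$ is such an image and equality follows from (\ref{affine}). \hfill$\blacksquare$

\begin{koro}[Petty]\label{petty}
If $K\in\mathcal K^n_n$ has volume $\kappa_n$, then $V_n(\Pi^*K)\leq\kappa_n/\kappa_{n-1}^n$, with equality if and only if $K$ is an ellipsoid.
\end{koro}

\noindent{\it Proof.}
By Theorem \ref{steiner} and (S1), $V_n(\Pi^*K)\leq V_n(\Pi^*T_kK)\to V_n(\Pi^*\B)=\kappa_n/\kappa_{n-1}^n$. If $K$ is a maximizer, then equality holds in Theorem \ref{steiner} for every $\xi$, and $K$ is an ellipsoid by (S2). The converse follows from (\ref{ell}). \hfill$\blacksquare$

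\vspace{0.3cm}

\noindent{\it Proof of Theorem \ref{main}.}
By homogeneity, we may assume that $\sigma=2\mu$ is a probability measure and that $V_n(K_j)=\kappa_n$ for all $j$. Put
\[
M=\Phi^\mu(K_1,\dots,K_{n-1}),\qquad h_j=h(\Pi K_j,\cdot),\qquad g=(h_1\cdots h_{n-1})^{1/(n-1)}.
\]
For $\vartheta\in\SO(n)$, we obtain from (\ref{defphi}), Fubini's theorem, (\ref{cauchy}), and Lemma \ref{mixed} that
\begin{align}
h(M,\vartheta\bar e)&=\int_{\Sp}V\big(K_1|(\vartheta u)^\bot,\dots,K_{n-1}|(\vartheta u)^\bot\big)\,d\sigma(u)\label{rep}\\
&\geq\int_{\Sp}g(\vartheta u)\,d\sigma(u).\nonumber
\end{align}
Hence, by Jensen's inequality and the inequality between geometric and arithmetic means,
\begin{equation}\label{jensen}
h(M,\vartheta\bar e)^{-n}\leq\int_{\Sp}g(\vartheta u)^{-n}\,d\sigma(u)\leq\frac1{n-1}\sum_{j=1}^{n-1}\int_{\Sp}h_j(\vartheta u)^{-n}\,d\sigma(u).
\end{equation}
We integrate with respect to the Haar probability measure on $\SO(n)$. For each fixed $u$, the point $\vartheta u$ is uniformly distributed on $\Sp$. So (\ref{polar}) and Corollary \ref{petty} yield
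\[
V_n(M^*)\leq\frac1{n-1}\sum_{j=1}^{n-1}V_n(\Pi^*K_j)\leq\frac{\kappa_n}{\kappa_{n-1}^n},
\]
which is (\ref{mainineq}).

Suppose that equality holds. Then each $K_j$ is an ellipsoid and, by continuity, both inequalities in (\ref{jensen}) are equalities for every $\vartheta$. The second one gives $h_1=\dots=h_{n-1}=g$, so by (\ref{ell}) the $K_j$ are translates of each other. The first one shows that, for every $\vartheta$, the function $u\mapsto g(\vartheta u)$ is constant on the support of $\mu$.

If $\mu$ is not discrete, its support contains a point other than $\pm\bar e$. It then contains the $\SO(n-1)$ orbit of this point, which is a sphere of dimension $n-2\geq1$. So it contains pairs of points at every sufficiently small distance. Since $\SO(n)$ acts transitively on the pairs of unit vectors at a given distance, $g$ is locally constant and hence constant. By (\ref{ell}), all $K_j$ are balls.

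Conversely, if all $K_j$ are unit balls, then $M=\kappa_{n-1}\B$ by (\ref{rep}), and equality holds. If $\mu$ is discrete, then it is concentrated on $\{\pm\bar e\}$, because all other orbits are infinite. In this case, for translates $K_j$ of an ellipsoid $E$, (\ref{rep}) gives $M=\Pi E$, and equality follows from (\ref{ell}). \hfill$\blacksquare$

\vspace{0.3cm}

Taking all $K_j$ equal in Theorem \ref{main} gives the Haberl--Schuster inequality for convex bodies. Taking $i$ copies of $K$ and $n-1-i$ copies of $\B$, where $1\leq i\leq n-2$, gives the generalized Lutwak--Petty projection inequalities of \cite{BS}, with balls as the only maximizers. Finally, the integrand in (\ref{rep}) is the support function of the mixed projection body $\Pi(K_1,\dots,K_{n-1})$ at $\vartheta u$. Applying Jensen's inequality to it directly and averaging as above shows that, whenever $\mu(\Sp)=\frac12$,
\[
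V_n(\Phi^{\mu,*}(K_1,\dots,K_{n-1}))\leq V_n(\Pi^*(K_1,\dots,K_{n-1})).
\]
This contains the comparison with projection bodies of order $i$ in \cite[Theorem 1.4]{BS}.

\begin{thebibliography}{99}
\small

\bibitem{BS} A. Berg and F.E. Schuster, \emph{Lutwak--Petty projection inequalities for Minkowski valuations and their duals}, arXiv:1908.01634.

\bibitem{boer} K.J. B\"or\"oczky, \emph{Stronger versions of the Orlicz--Petty projection inequality}, J. Differential Geom. {\bf 95} (2013), 215--247.

\bibitem{busemann} H. Busemann, \emph{Volume in terms of concurrent cross-sections}, Pacific J. Math. {\bf 3} (1953), 1--12.

\bibitem{gardner} R.J. Gardner, \emph{Geometric tomography}, 2nd ed., Cambridge University Press, 2006.

\bibitem{HS} C. Haberl and F.E. Schuster, \emph{Affine vs.\ Euclidean isoperimetric inequalities}, Adv. Math. {\bf 356} (2019), 106811.

\bibitem{langharst} D. Langharst, \emph{Some comments on the $m$th-order projection bodies}, arXiv:2504.18933.

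\bibitem{lin} Y. Lin, \emph{The Petty projection inequality for sets of finite perimeter}, arXiv:2102.07103.

\bibitem{lutwak85} E. Lutwak, \emph{Mixed projection inequalities}, Trans. Amer. Math. Soc. {\bf 287} (1985), 91--105.

\bibitem{lutwak86} E. Lutwak, \emph{Volume of mixed bodies}, Trans. Amer. Math. Soc. {\bf 294} (1986), 487--500.

\bibitem{lutwak93} E. Lutwak, \emph{Inequalities for mixed projection bodies}, Trans. Amer. Math. Soc. {\bf 339} (1993), 901--916.

\bibitem{LYZ00} E. Lutwak, D. Yang, and G. Zhang, \emph{$L_p$ affine isoperimetric inequalities}, J. Differential Geom. {\bf 56} (2000), 111--132.

\bibitem{LYZ10} E. Lutwak, D. Yang, and G. Zhang, \emph{Orlicz projection bodies}, Adv. Math. {\bf 223} (2010), 220--242.

\bibitem{MY} E. Milman and A. Yehudayoff, \emph{Sharp isoperimetric inequalities for affine quermassintegrals}, J. Amer. Math. Soc. {\bf 36} (2023), 1061--1101; arXiv:2005.04769.

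\bibitem{PPT} G. Paouris, P. Pivovarov, and K. Tatarko, \emph{Empirical forms of the Petty projection inequality}, arXiv:2501.00253.

\bibitem{petty} C.M. Petty, \emph{Isoperimetric problems}, Proc. Conf. on Convexity and Combinatorial Geometry (Norman, 1971), University of Oklahoma, 1972, 26--41.

\bibitem{schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{schuster06} F.E. Schuster, \emph{Volume inequalities and additive maps of convex bodies}, Mathematika {\bf 53} (2006), 211--234.

\bibitem{shephard} G.C. Shephard, \emph{Shadow systems of convex sets}, Israel J. Math. {\bf 2} (1964), 229--236.

\end{thebibliography}

\end{document}
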